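\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Semifree non-Hamiltonian circle actions.]{Fixed point sets of semifree non-Hamiltonian circle actions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tolman and Weitsman, a semifree symplectic circle action on a closed manifold is Hamiltonian if its fixed point set is finite and non-empty. McDuff proposed to extend this to actions with simply connected fixed components. We show that no such extension holds: there is a semifree non-Hamiltonian action on a closed symplectic six-manifold whose fixed point set is a single two-sphere. More generally, we determine all the fixed point sets of semifree non-Hamiltonian actions in dimension six. When no fixed sphere has Chern number one, we also determine all the possible normal bundles.
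\end{abstract}

\maketitle

\section{Introduction}

Let the circle act non-trivially and symplectically on a closed, connected symplectic manifold $(M^{2n},\omega)$. The action is called \emph{semifree} if it is free away from its fixed point set.

\medskip

This paper studies to what extent the fixed point set of a semifree action can force the action to be Hamiltonian. One fixed point is enough for K\"ahler actions \cite{Fr} and for $n\leq 2$ \cite{Mc}. It is not enough for $n=3$: McDuff \cite{Mc} constructed a semifree non-Hamiltonian action whose fixed components are two-tori. On the other hand, Tolman and Weitsman \cite{TW} proved that a semifree action with a finite, non-empty fixed point set is Hamiltonian. In \cite[after Question 1.2]{Mc-survey}, McDuff raised the problem of extending this theorem to other conditions on the fixed components, and suggested simple connectivity. The later non-Hamiltonian examples of Kotschick \cite{Ko} are free. Those of Tolman \cite{To} and Jang--Tolman \cite{JT} have isolated fixed points, so they are not semifree. See \cite{HK} for a recent account of these examples.

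\medskip

We solve this problem in dimension six. To state the result, consider a semifree non-Hamiltonian action with $n=3$. Each fixed component has normal weights of both signs (see \S\ref{subsec:necessary}). The fixed point set therefore consists of
\begin{itemize}
\item[-] $p$ points with weights $(1,1,-1)$ and $q$ points with weights $(1,-1,-1)$;
\item[-] connected surfaces $\Sigma_1,\dots,\Sigma_r$ with normal weights $(1,-1)$.
\end{itemize}
Let $g_i$ be the genus of $\Sigma_i$, and let $a_i$ and $b_i$ be the degrees of its normal line bundles of weight $1$ and $-1$, respectively. We call the list $\bigl(p,q,(g_i,a_i,b_i)_{1\leq i\leq r}\bigr)$ the \emph{fixed point data} of the action. The value of $c_1(M)$ on $\Sigma_i$ is
$$c_i=2-2g_i+a_i+b_i .$$
To avoid confusion, Chern classes are always written with their argument.

\begin{mainthm}\label{thm:main}
\leavevmode
\begin{itemize}
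\item[i.] The fixed point data of a semifree non-Hamiltonian symplectic circle action on a closed, connected six-manifold satisfy
\begin{equation}\label{eq:constraints}
p=q,\qquad \sum_i a_i=\sum_i b_i,\qquad \sum_i c_i=-2p .
\end{equation}
Moreover, $c_i\leq 0$ unless $g_i=0$ and $c_i=1$.
\item[ii.] Conversely, consider any list of integers $p,q,g_i\geq 0$ and $a_i,b_i$ that satisfies \eqref{eq:constraints} and has $c_i\leq 0$ for all $i$. Then it is the fixed point data of such an action. If $p=0$, the manifold can be chosen with $c_1(M)=0$.
\end{itemize}
\end{mainthm}

Part i is assembled from known results. The main content is the existence statement in part ii. Forgetting the normal bundles, we get a classification without exceptions.

\begin{maincor}\label{cor:sets}
A non-empty space $F$ is the fixed point set of a semifree non-Hamiltonian symplectic circle action on a closed, connected six-manifold if and only if $F$ is a disjoint union of finitely many closed orientable surfaces, at least one, and of an even number of points. In particular, $F$ can be a single two-sphere.
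\end{maincor}

Thus simple connectivity of the fixed components does not make a semifree action Hamiltonian, and neither does the presence of an isolated fixed point. Both conclusions hold in every dimension $2n\geq 6$, see \S\ref{subsec:higher}.

Cho and Kim \cite{CK} showed that McDuff's example is symplectically Calabi--Yau. For this class of manifolds the list of fixed point data is complete.

\begin{maincor}\label{cor:CY}
The fixed point data of semifree symplectic circle actions on closed, connected symplectic six-manifolds with $c_1(M)=0$ are exactly those with $p=q=0$, with $a_i+b_i=2g_i-2$ for all $i$, and with $\sum a_i=\sum b_i$.
\end{maincor}

\begin{rem}
Several ideas in the construction come from earlier work. Gluing Hamiltonian pieces around a circle is McDuff's method \cite{Mc}. Kotschick \cite{Ko} used $K3$ surfaces as reduced spaces, closing up by a diffeomorphism that acts non-trivially on cohomology. Tolman \cite{To} combined the period theory of $K3$ surfaces with tamed complex structures to insert isolated fixed points. What we add is a way to cross one fixed surface, of any genus $g$ and with any normal degrees of sum $2g-2$, and to arrive at a configuration from which any other such surface can be crossed. Isolated fixed points are then created by blowing up invariant spheres.
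\end{rem}

The paper is organized as follows. In \S\ref{sec:ingred} we describe two kinds of Hamiltonian pieces, suspensions of paths of symplectic forms and conic bundles, and we collect what we need about $K3$ surfaces. The proofs are in \S\ref{sec:proofs}. The central step is \S\ref{subsec:CY}, where the pieces are arranged in a cycle. The last section, \S\ref{sec:examples}, contains the smallest example, examples in higher dimensions and a comment on the case left open by Theorem \ref{thm:main}.

\section{The ingredients of the construction.}\label{sec:ingred}

\subsection{Hamiltonian pieces}

\subsubsection{Conventions and gluing.}
We put $S^1=\R/\Z$ and denote by $\xi$ the vector field generating an action. A moment map for a form $\Omega$ is a function $H$ with $dH=-\iota_\xi\Omega$. If $P\to X$ is a principal circle bundle and $\alpha$ is a connection form, with $\alpha(\xi)=1$, we call $e=[d\alpha]=-c_1(P)$ the \emph{slope} of $P$. The bases $X$ in our construction are simply connected, so $e\in H^2(X;\Z)\subset H^2(X;\R)$ determines $P$.

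A \emph{piece} is a compact symplectic six-manifold $W$ with a semifree circle action and a moment map $H:W\to[t_-,t_+]$, such that $t_\pm$ are regular values and $\partial W=H^{-1}(t_-)\cup H^{-1}(t_+)$. Its \emph{lower} and \emph{upper ends} are the triples $(X,\omega,e)$ formed by the reduced space, the reduced form and the slope of the level set at $t_-$ and at $t_+$. The next lemma is McDuff's gluing principle \cite{Mc}.

\begin{lem}\label{lem:glue}
Let $(X,\omega,e)$ be the upper end of a piece and $(X',\omega',e')$ the lower end of a piece. Let $\psi:X\to X'$ be a diffeomorphism with $\psi^*e'=e$ and $\psi^*[\omega']=[\omega]$. Assume that $\omega$ and $\psi^*\omega'$ tame a common almost complex structure. Then the two boundary components can be glued equivariantly and symplectically.
\end{lem}

\begin{proof}
The segment from $\omega$ to $\psi^*\omega'$ consists of cohomologous symplectic forms. By Moser's theorem we may assume that $\psi^*\omega'=\omega$. As $\psi^*e'=e$, the map $\psi$ lifts to an isomorphism of circle bundles, so both boundary components are identified with one bundle $P$. Fix a connection form $\alpha$ on $P$. By the equivariant coisotropic neighborhood theorem, they have collars $P\times(-\epsilon,0]$ and $P\times[0,\epsilon)$ on which the form is $\omega+d(t\alpha)$. These collars fit together.
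\end{proof}

\subsubsection{The suspension of a path of forms.}
The pieces without fixed points are those of \cite{Mc,FGM}.

\begin{lem}\label{lem:susp}
Let $\omega_t$, $t\in[t_-,t_+]$, be a smooth path of symplectic forms on a closed, simply connected four-manifold $X$. Assume that $\frac{d}{dt}[\omega_t]$ is a constant integral class $e$. Then there is a piece with free action and with ends $(X,\omega_{t_\pm},e)$.
\end{lem}

\begin{proof}
Let $P\to X$ have slope $e$ and let $\alpha$ be a connection form. Hodge theory gives a smooth family of one-forms $\beta_t$ on $X$ with $d\beta_t=\dot\omega_t-d\alpha$. Put $\alpha_t=\alpha+\beta_t$ and consider
$$\Omega=\omega_t+dt\wedge\alpha_t \quad\text{on } P\times[t_-,t_+].$$
Then $d\Omega=dt\wedge(\dot\omega_t-d\alpha_t)=0$ and $\Omega^3=3\,\omega_t^2\wedge dt\wedge\alpha_t\neq 0$. Since $\iota_\xi\Omega=-dt$, the coordinate $t$ is a moment map.
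\end{proof}

\subsubsection{The conic bundle.}
We next describe the wall crossing of Guillemin--Sternberg \cite{GS} at a fixed surface, in a form that keeps track of a tamed complex structure.

\begin{lem}\label{lem:conic}
Let $(X,J,\omega)$ be a closed, simply connected K\"ahler surface, and let $C\subset X$ be a smooth, connected complex curve with dual class $\delta$. Let $e^-,e^+\in H^2(X;\Z)$ satisfy $e^--e^+=\delta$. Then, for every sufficiently small $\eta>0$, there is a piece $H:W\to[-\eta,\eta]$ with the following properties.
\begin{itemize}
\item[i.] The fixed point set is a copy of $C$ at level $0$. Its normal line bundles of weights $1$ and $-1$ have degrees $-e^+\cdot\delta$ and $e^-\cdot\delta$.
\item[ii.] The ends are $(X,\omega^\pm,e^\pm)$, where $\omega^\pm$ tames $J$ and $[\omega^\pm]=[\omega]\pm\eta e^\pm$.
\item[iii.] The orbit space is homeomorphic to $X\times[-\eta,\eta]$, with $H$ as the second coordinate.
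\end{itemize}
\end{lem}

\begin{proof}
Let $L=\mathcal{O}(C)$, with a Hermitian metric, its Chern connection, and a holomorphic section $s$ cutting out $C$. Let $L_+$ be a smooth Hermitian line bundle with $c_1(L_+)=-e^+$, equipped with any unitary connection. It need not be holomorphic. Put $L_-=L_+^{-1}\otimes L$, with the induced metric and connection, so that $c_1(L_-)=e^-$.

The circle acts on the total space of $\pr:L_+\oplus L_-\to X$ with weights $(1,-1)$. The connections lift $J$ to an invariant almost complex structure $\tilde J$. Write $(x,y)$ for a point in the fiber over $z\in X$, and let $\alpha_\pm$ be the connection forms of the unit circle bundles of $L_\pm$, for scalar multiplication. The form $\lambda=\pi|x|^2\alpha_++\pi|y|^2\alpha_-$ is smooth and invariant. Put
$$\Omega=\pr^*\omega+d\lambda,\qquad H=\lambda(\xi)=\pi\bigl(|x|^2-|y|^2\bigr).$$
Then $dH=-\iota_\xi\Omega$. Along the zero section $\Omega$ is the sum of $\omega$ and the standard form of the fiber. Hence $\Omega$ tames $\tilde J$ on a neighborhood $\mathcal{U}$ of the zero section. Define
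$$W=\{\,x\otimes y=s(z),\ |H|\leq\eta\,\}.$$
On $W$ we have $(|x|^2+|y|^2)^2=H^2/\pi^2+4|s|^2$. After multiplying $s$ by a small constant, $W$ is therefore a compact subset of $\mathcal{U}$ for all small $\eta$.

The covariant derivative of $x\otimes y-s(z)$ is
$$(\dot z,\dot x,\dot y)\longmapsto \dot x\otimes y+x\otimes\dot y-\nabla_{\dot z}s .$$
It is complex linear because $s$ is holomorphic. It is onto at each point of $W$ because $s$ vanishes transversally. So $W$ is smooth and $\tilde J$-complex, hence symplectic. The action is semifree, with fixed point set $\{x=y=s=0\}=C$, and the normal bundle of $C$ in $W$ is $(L_+\oplus L_-)|_C$. This proves i. The map $(\pr,H):W\to X\times[-\eta,\eta]$ is onto and its fibers are the orbits, which proves iii.

For $t>0$, the map $(x,y)\mapsto x/|x|$ identifies $H^{-1}(t)\subset W$ with the unit circle bundle of $L_+$. For $t<0$, the map $(x,y)\mapsto y/|y|$ identifies it with the unit circle bundle of $L_-$, with the action reversed. So the reduced space is $X$, and the slope is $e^+$ or $e^-$ according to the sign of $t$. On $H^{-1}(t)$ the form $\lambda/t$ is a connection form. The reduced form $\omega+t\,d(\lambda/t)$ thus has class $[\omega]+te^\pm$.

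It remains to see that this form tames $J$. At a point of $H^{-1}(t)$, consider the complex plane $V=\ker dH\cap\tilde J\ker dH$ inside $TW$. The kernel of $d\pr$ on $TW$ is the complex line spanned by $\xi$. This line is not contained in $V$, because $dH(\tilde J\xi)=-\Omega(\xi,\tilde J\xi)\neq0$. So $d\pr:V\to T_zX$ is a complex isomorphism. If $\tilde v\in V$ lifts $v\neq 0$, the value of the reduced form on $(v,Jv)$ is $\Omega(\tilde v,\tilde J\tilde v)>0$.
\end{proof}

\subsection{$K3$ surfaces}

\subsubsection{The lattice.}\label{subsubsec:lattice}
Let $\La=U^{\oplus3}\oplus E_8(-1)^{\oplus 2}$ be the $K3$ lattice, of signature $(3,19)$. A \emph{root} is an element of square $-2$. Let $u_j,v_j$ be the standard isotropic basis of the $j$-th hyperbolic plane $U$. Given a symmetric integral $3\times3$ matrix $G$ with even diagonal, the vectors
\begin{equation}\label{eq:embedding}
f_j=u_j+\tfrac12G_{jj}\,v_j+\sum_{l<j}G_{lj}\,v_l,\qquad j=1,2,3,
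\end{equation}
have Gram matrix $G$ and form a basis of a primitive sublattice of $U^{\oplus3}$.

We also use that any two primitive embeddings of an even lattice of rank two in $U^{\oplus 3}$ differ by an isometry of $U^{\oplus3}$ \cite[Theorem I.2.9]{BHPV}.

\subsubsection{Periods and K\"ahler classes.}
The positive definite three-planes in $\La_\R$ form a contractible space. We orient them continuously, once and for all. Let $\K$ be the space of pairs $(\Pi,\kappa)$ such that $\Pi\subset\La_\R$ is a positive definite two-plane, $\kappa\in\Pi^\perp$, $\kappa^2>0$, and no root is orthogonal to both $\Pi$ and $\kappa$. We orient $\Pi$ so that $\Pi\oplus\R\kappa$ has the chosen orientation.

A \emph{marking} of a $K3$ surface $X$ is an isometry $H^2(X;\Z)\cong\La$. The \emph{period} of a marked surface is the oriented plane spanned by the real and imaginary parts of a holomorphic two-form. We use the Torelli theorem and the surjectivity of the period map in the following form \cite[Chapter VIII, \S\S11--14]{BHPV}.

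\begin{thm}\label{thm:torelli}
For each $(\Pi,\kappa)\in\K$ there is a marked $K3$ surface with period $\Pi$ on which $\kappa$ is a K\"ahler class. It is unique up to an isomorphism preserving the marking. These surfaces form a smooth family over $\K$.
\end{thm}

\begin{lem}\label{lem:path}
Let $\kappa_t$, $t\in[0,2]$, be an affine path in $\La_\R$ with $\kappa_t^2>0$. Any two points $(\Pi_0,\kappa_0)$ and $(\Pi_2,\kappa_2)$ of $\K$ are joined by a smooth path $(\Pi_t,\kappa_t)$ in $\K$.
\end{lem}

\begin{proof}
The space $\kappa_t^\perp$ has signature $(2,19)$, so its positive definite two-planes form a contractible manifold. These manifolds are the fibers of a bundle over $[0,2]$, which has smooth sections with the prescribed ends. For each root $\rho$ we must avoid the closed set
$$Z_\rho=\{(t,\Pi) : \rho\perp\kappa_t,\ \rho\perp\Pi\}.$$
The affine function $\rho\cdot\kappa_t$ vanishes nowhere, at one point, or identically. Where it vanishes, the planes orthogonal to $\rho$ form a submanifold of codimension two in the fiber. So $Z_\rho$ is a submanifold of codimension at least two, and it misses the prescribed ends. The sections that avoid $Z_\rho$ are therefore open and dense among those with these ends. There are countably many roots, and we conclude by Baire's theorem.
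\end{proof}

\begin{lem}\label{lem:curve}
Let $X$ be a $K3$ surface with N\'eron--Severi group $\Z\delta$, where $\delta^2=2g-2$ and $g\geq0$. Assume that $\kappa\cdot\delta>0$ for a K\"ahler class $\kappa$. Then $\delta$ is dual to a smooth, connected complex curve of genus $g$.
\end{lem}

\begin{proof}
Let $L$ be the holomorphic line bundle of class $\delta$. As $L^{-1}$ has no sections, the Riemann--Roch theorem gives $h^0(L)\geq g+1$. The class of any curve in $X$ is a positive multiple of $\delta$. Hence each member of $|L|$ is reduced and irreducible, of arithmetic genus $g$. If $g=0$, such a curve is smooth. If $g=1$, two distinct members are disjoint, so $|L|$ has no base points. If $g\geq2$, then $X$ is projective, and the linear system of an irreducible curve of positive square on a projective $K3$ surface has no base points \cite[Theorem 3.1]{SD}. In the last two cases a general member is smooth by Bertini's theorem.
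\end{proof}

\section{Proofs of Theorem \ref{thm:main} and of the corollaries.}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}, part i}\label{subsec:necessary}
Perturb $\omega$ to an invariant symplectic form with rational class. If the perturbation is small, the action stays non-Hamiltonian and the fixed point data do not change. After rescaling there is a circle-valued moment map. This map has no local extremum, since otherwise the action would be Hamiltonian \cite{Mc}. So each fixed component has weights of both signs, as claimed in the introduction.

We apply the localization formula \cite{AB} to the powers of the equivariant first Chern class. Let $u$ generate $H^2(BS^1)$ and let $v$ generate $H^2(\Sigma_i)$. The local data are:
$$
\begin{array}{c|c|c}
\text{component} & \text{inverse normal Euler class} & \text{first Chern class}\\ \hline
(1,1,-1) & -u^{-3} & u\\
(1,-1,-1) & u^{-3} & -u\\
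\Sigma_i & -u^{-2}+(a_i-b_i)\,u^{-3}v & c_i\,v
\end{array}
$$
The powers with exponents $0$, $1$ and $2$ integrate to zero over $M$ for degree reasons. This gives
$$-p+q+\sum(a_i-b_i)=0,\qquad -p-q-\sum c_i=0,\qquad -p+q=0,$$
which is \eqref{eq:constraints}.

Now fix $i$, and let $X$ be the reduced space at a regular level just above $\Sigma_i$. In the local normal form near $\Sigma_i$, the line bundle of weight $1$ is a symplectic submanifold. It reduces to a symplectic surface $\Sigma\subset X$ of genus $g_i$. The normal bundle of $\Sigma$ is the tensor product of the two normal line bundles of $\Sigma_i$. So $\Sigma\cdot\Sigma=a_i+b_i$, and the canonical class $K$ of $X$ satisfies $K\cdot\Sigma=-c_i$.

Cho, Hwang and Suh \cite{CHS} proved that the reduced spaces of a non-Hamiltonian action with fixed points on a closed six-manifold have $b^+\geq2$. Choose a compatible almost complex structure on $X$ for which $\Sigma$ is holomorphic. Since $b^+\geq 2$, a theorem of Taubes \cite{Ta} says that $K$ is dual to a sum of holomorphic curves with positive multiplicities, possibly empty. If $c_i>0$, positivity of intersections forces $\Sigma$ to be one of these curves and $\Sigma\cdot\Sigma<0$. Then $0<c_i=2-2g_i+\Sigma\cdot\Sigma$ gives $g_i=0$ and $c_i=1$. \qed

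\subsection{Proof of Theorem \ref{thm:main}, part ii, when $p=0$}\label{subsec:CY}
If $r=0$, we take a translation action on $T^6$. Assume that $r\geq1$ and view the index $i$ as an element of $\Z/r$. The $c_i$ are non-positive and sum to zero. So
$$a_i+b_i=2g_i-2\quad\text{for all } i .$$

\noindent\underline{A. The cohomology classes.}
The numbers $a_i-b_i$ are even and sum to zero. Hence there are integers $d_i$, $i\in\Z/r$, with
$$d_i-d_{i-1}=\tfrac12(a_i-b_i).$$
After adding a large constant to all of them, we may assume that $D\leq d_i\leq 2D$ for an integer $D\geq\max(1,g_1,\dots,g_r)$. Let $k_i,e_i^-,e_i^+\in U^{\oplus3}$ be the vectors \eqref{eq:embedding}, in this order, with Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix}
4D+6 & 2d_{i-1} & -2d_i\\
2d_{i-1} & 2d_{i-1} & d_{i-1}+d_i+1-g_i\\
-2d_i & d_{i-1}+d_i+1-g_i & 2d_i
\end{pmatrix}.
\end{equation}
Fix a root $w\in E_8(-1)^{\oplus2}$ and put
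$$\delta_i=e_i^--e_i^+,\qquad \kappa_i=k_i+\sqrt2\,w .$$
The irrational term will keep the N\'eron--Severi groups cyclic. From \eqref{eq:gram} we get
\begin{equation}\label{eq:degrees}
\delta_i^2=2g_i-2,\qquad -e_i^+\cdot\delta_i=a_i,\qquad e_i^-\cdot\delta_i=b_i,
\end{equation}
\begin{equation}\label{eq:areas}
\kappa_i^2=4D+2,\qquad \kappa_i\cdot\delta_i=2d_{i-1}+2d_i\geq4D,
\end{equation}
and, for all real $t$,
\begin{equation}\label{eq:volume}
(\kappa_i+te_i^+)^2=4D+2-2d_i+2d_i(t-1)^2>0 .
\end{equation}

The two pairs $(k_{i+1},e_{i+1}^-)$ and $(k_i+2e_i^+,e_i^+)$ are bases of primitive sublattices of $U^{\oplus3}$. Both have Gram matrix
$$\begin{pmatrix}4D+6&2d_i\\2d_i&2d_i\end{pmatrix}.$$
By \S\ref{subsubsec:lattice}, an isometry $\phi_i$ of $U^{\oplus3}$ takes the first pair to the second. The first pair lies in the first two copies of $U$. So we may precompose $\phi_i$ with $-\mathrm{id}$ on the third copy, which reverses the orientation of positive three-planes. We can thus assume that $\phi_i$ preserves this orientation. Extending $\phi_i$ to $\La$ by the identity, we have
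\begin{equation}\label{eq:match}
\phi_i(\kappa_{i+1})=\kappa_i+2e_i^+,\qquad \phi_i(e_{i+1}^-)=e_i^+ .
\end{equation}

\noindent\underline{B. The pieces with fixed points.}
By \eqref{eq:degrees} and \eqref{eq:areas},
$$\kappa_i^2\,\delta_i^2\leq 12D^2<(\kappa_i\cdot\delta_i)^2 .$$
So the real plane $V_i$ spanned by $\kappa_i$ and $\delta_i$ has signature $(1,1)$, and $V_i^\perp$ has signature $(2,18)$.

We claim that $V_i\cap\La=\Z\delta_i$. Suppose that $\mu\kappa_i+\nu\delta_i\in\La$. The vectors $k_i,\delta_i$ form a basis of a primitive sublattice, so the component in $U^{\oplus 3}$ shows that $\mu,\nu\in\Z$. The other component shows that $\sqrt2\mu\in\Z$. Hence $\mu=0$, as claimed.

For each element of $\La\setminus V_i$, the positive two-planes in $V_i^\perp$ orthogonal to it form a closed, nowhere dense set. We can therefore choose a positive two-plane $\Pi_i\subset V_i^\perp$ with $\Pi_i^\perp\cap\La=\Z\delta_i$. Since $\kappa_i\cdot\delta_i\neq0$, the pair $(\Pi_i,\kappa_i)$ lies in $\K$.

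Let $X_i$ be the corresponding marked $K3$ surface, with a K\"ahler form of class $\kappa_i$. Its N\'eron--Severi group is $\Z\delta_i$. By Lemma \ref{lem:curve} it contains a smooth, connected curve $C_i$ of genus $g_i$ dual to $\delta_i$. We apply Lemma \ref{lem:conic} to $C_i$ and $e_i^\pm$. For every small $\eta$ we get a piece $W_i$ with exactly one fixed component $\Sigma_i$. By \eqref{eq:degrees}, its data are $(g_i,a_i,b_i)$.

\medskip
\noindent\underline{C. Closing the cycle.}
By \eqref{eq:volume}, \eqref{eq:match} and Lemma \ref{lem:path}, there is a smooth path in $\K$ from $(\Pi_i,\kappa_i)$ to $(\phi_i\Pi_{i+1},\phi_i\kappa_{i+1})$ whose second component is $\kappa_i+te_i^+$, $t\in[0,2]$. Pull back the family of Theorem \ref{thm:torelli} to this path and trivialize it smoothly. We obtain a path of complex structures $J_t$ on the manifold $X_i$ such that $J_0$ is the original one and $\kappa_i+te_i^+$ is a K\"ahler class for $J_t$.

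The end point of the path also corresponds to $X_{i+1}$, with its marking composed with $\phi_i$. Here we use that $\phi_i$ preserves the orientation of positive three-planes. By the uniqueness in Theorem \ref{thm:torelli}, there is a biholomorphism
$$\psi_i:(X_i,J_2)\to X_{i+1}\quad\text{with}\quad \psi_i^*=\phi_i .$$

There is a smooth path of closed forms $\omega_t$ on $X_i$ such that $\omega_t$ tames $J_t$ and $[\omega_t]=\kappa_i+te_i^+$. Indeed, let $\beta$ be a closed form of class $e_i^+$. Near any $t_0$ we can take a K\"ahler form for $J_{t_0}$ in the right class and add $(t-t_0)\beta$, because taming is an open condition. Both requirements are convex, so these local choices can be patched by a partition of unity in $t$.

Choose $\eta$ so small that, for every $i$, the form $\omega_\eta$ tames $J_0$ and the form $\omega_{2-\eta}$ tames $J_2$. Let $S_i$ be the piece that Lemma \ref{lem:susp} associates to $\omega_t$, $t\in[\eta,2-\eta]$.

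The upper end of $W_i$ and the lower end of $S_i$ both have slope $e_i^+$ and class $\kappa_i+\eta e_i^+$, and both forms tame $J_0$. By \eqref{eq:match}, the upper end of $S_i$ has slope $\psi_i^*e_{i+1}^-$ and class
$$\kappa_i+(2-\eta)e_i^+=\psi_i^*(\kappa_{i+1}-\eta e_{i+1}^-).$$
These are the pullbacks of the slope and the class of the lower end of $W_{i+1}$. Moreover, $\omega_{2-\eta}$ and the pullback of the form of that end both tame $J_2$. By Lemma \ref{lem:glue}, the pieces
$$W_1,\ S_1,\ W_2,\ S_2,\ \dots,\ W_r,\ S_r$$
can be glued in cyclic order.

The result is a closed, connected symplectic six-manifold $(M,\omega)$ with a semifree action and the required fixed point data. The action is not Hamiltonian, since a moment map would have a maximum, while every fixed component has weights of both signs.

\medskip
\noindent\underline{D. The first Chern class.}
The moment maps of the pieces combine into a map $H:M\to\R/2r\Z$. By Lemma \ref{lem:conic} iii, it makes $M/S^1$ a topological $K3$ bundle over the circle.

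Fix an invariant compatible almost complex structure on $M$. The weights at each fixed point sum to zero, and all other stabilizers are trivial. So every stabilizer acts trivially on the fiber of $\det_\C TM$, and this bundle descends to a line bundle on $M/S^1$. Over a regular level, $TM$ is equivariantly the sum of a trivial line and the pullback of the tangent bundle of the reduced space. Hence the descended bundle is trivial on a $K3$ fiber. A $K3$ surface has $H^1=0$, so by the Wang sequence $H^2(M/S^1;\Z)$ injects into the cohomology of the fiber. Therefore $c_1(M)=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}, part ii, when $p>0$}\label{subsec:points}
The integers $-c_i$ are non-negative and sum to $2p$. So we can choose $p$ ordered pairs $(i,j)$ of indices, with $i=j$ and repetitions allowed, in which each index $i$ occurs $-c_i$ times in total. Suppose that $i$ occurs $m_i$ times in first position and $l_i$ times in second position. Then $\sum m_i=\sum l_i=p$. The triples
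$$(g_i,\ a_i+l_i,\ b_i+m_i)$$
thus satisfy the assumptions of \S\ref{subsec:CY}. Let $M$ be the manifold constructed there from these triples.

\medskip
\noindent\underline{A. Invariant spheres.}
For each pair $(i,j)$ choose points $z\in\Sigma_i$ and $z'\in\Sigma_j$, so that all $2p$ points are distinct. In the conic bundle $W_i$, the set $\{y=0\}$ over $z$ is an invariant symplectic disc of weight $1$. Its image in the orbit space is the arc $\{z\}\times[0,\eta]$. In $W_j$, the set $\{x=0\}$ over $z'$ is an invariant symplectic disc of weight $-1$, with image $\{z'\}\times[-\eta,0]$.

Join the first arc to the second by an arc that goes forward around the cycle. It crosses each intermediate $W_k$ along a segment $\{z''\}\times[-\eta,\eta]$ with $z''\notin C_k$, and each $S_k$ along the graph of a path in $X_k$. After rounding corners, the interior of the total arc is a smooth curve in the five-manifold of free orbits, and $dH>0$ along it. By a $C^1$-small perturbation away from their end points, the $p$ arcs become embedded and pairwise disjoint.

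The preimage in $M$ of each arc consists of two discs joined by a cylinder of free orbits. It is an embedded invariant sphere. It is symplectic because $\omega(\xi,\cdot)=-dH$ does not vanish on the cylinder.

\medskip
\noindent\underline{B. Blowing up.}
Let $\widetilde M$ be a small equivariant symplectic blow-up \cite{GS} of $M$ along these $p$ spheres. The action on $\widetilde M$ is free over the free part of $M$, and its fixed point set changes only over the poles of the spheres.

Near a pole $z\in\Sigma_i$, an equivariant trivialization of the normal bundle of the sphere gives coordinates $(x,y,v)$ of weights $(1,-1,0)$. In these coordinates the sphere is $\{y=v=0\}$ and $\Sigma_i=\{x=y=0\}$. The blow-up is covered by the two charts
$$(x,\ y/v,\ v)\ \text{ of weights }(1,-1,0),\qquad (x,\ y,\ v/y)\ \text{ of weights }(1,-1,1).$$
The action is semifree in both. The second chart contains one isolated fixed point, of type $(1,1,-1)$. The fixed points in the first chart lie on the proper transform of $\Sigma_i$, which is again a surface of genus $g_i$. Its normal line bundle of weight $1$ is unchanged. The local section $y=1$ of the line bundle of weight $-1$ becomes $y/v=1/v$, so the degree of this bundle drops by one.

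At a pole $z'\in\Sigma_j$ the signs are reversed. We get one isolated fixed point of type $(1,-1,-1)$, and the degree of the line bundle of weight $1$ drops by one.

Altogether, $\widetilde M$ has $p$ isolated fixed points of each type and fixed surfaces with data $(g_i,a_i,b_i)$. Every fixed component has weights of both signs, so the action is not Hamiltonian. \qed

\subsection{Proofs of Corollaries \ref{cor:sets} and \ref{cor:CY}}
By \eqref{eq:constraints}, the number $p+q=2p$ of isolated fixed points is even, and it vanishes if $r=0$. Conversely, let $r\geq1$, the genera $g_i$ and the integer $p\geq0$ be given. Put
$$q=p,\qquad a_1=b_1=g_1-1-p,\qquad a_i=b_i=g_i-1\quad(i\geq2).$$
Then $c_i=-2p$ for $i=1$ and $c_i=0$ otherwise, so Theorem \ref{thm:main} ii applies. This proves Corollary \ref{cor:sets}.

Now assume that $c_1(M)=0$. The action cannot be Hamiltonian. Otherwise a path from a minimum to a maximum of the moment map would sweep out a sphere whose Chern number is, up to sign, the difference of the sums of the weights at its poles, and this difference is not zero. So Theorem \ref{thm:main} i applies. All $c_i$ vanish, and \eqref{eq:constraints} gives the conditions of Corollary \ref{cor:CY}. The converse is the case $p=0$ of Theorem \ref{thm:main} ii. \qed

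\section{Examples and comments.}\label{sec:examples}

\subsection{One fixed sphere.}
If the fixed point set is a single sphere, \eqref{eq:constraints} forces $a_1=b_1=-1$. In \S\ref{subsec:CY} we can then take $D=d_1=1$, and the matrix \eqref{eq:gram} becomes
$$\begin{pmatrix}10&2&-2\\2&2&3\\-2&3&2\end{pmatrix}.$$
The fixed sphere is a $(-2)$-curve of area $4$ in a $K3$ surface. The manifold $M$ has $c_1(M)=0$ and Euler characteristic $2$. By \eqref{eq:volume}, the reduced space at level $t\in[0,2]$ has volume $2+(t-1)^2$. As a function on $\R/2\Z$, this volume has one corner, at the level of the sphere. Its derivative drops there by $4$, the area of the sphere.

\subsection{Higher dimensions.}\label{subsec:higher}
Let $M$ be the manifold above and let $n\geq3$. The action on the first factor of $M\times\C P^{n-3}$ is semifree and non-Hamiltonian. Its fixed point set $S^2\times\C P^{n-3}$ is connected and simply connected.

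Next let $M'$ be given by Corollary \ref{cor:sets}, with fixed point set one sphere and two points. The diagonal action on $M'\times(S^2)^{n-3}$, rotating each sphere once, is semifree and non-Hamiltonian. Its fixed components are points and two-spheres, and both kinds occur. By \cite{Mc}, there are no such examples for $n\leq 2$.

\subsection{Further comments.}
a. Theorem \ref{thm:main} does not decide which fixed point data occur when some fixed sphere has $c_i=1$. Such a sphere becomes an exceptional sphere in the nearby reduced spaces. Corollaries \ref{cor:sets} and \ref{cor:CY} do not depend on this case.

b. It seems likely that one particular semifree example, with $32$ fixed spheres, can also be obtained from Tolman's manifold \cite{To}, by dividing by $\Z/2\subset S^1$ and resolving the singularities. We have not seen this in the literature, and we neither prove nor use it.

\end{document}
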